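# A short proof of the minus equivariant Tamagawa number conjecture when μ = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nickel proved the minus $p$-part of the equivariant Tamagawa number conjecture at $s=0$ for Galois CM-extensions, when $p$ is non-exceptional and Iwasawa's $\mu$-invariant vanishes. We deduce this from the equivariant Iwasawa main conjecture by one congruence in the group ring of a cyclic group. The proof also removes Nickel's restriction on wild ramification. A variant, using the known abelian case of the conjecture, covers every odd prime.

## 1. Introduction

Let $L/K$ be a Galois CM-extension of number fields with group $G$ and complex conjugation $j$, and let $p$ be an odd prime. Write $\mathrm{ETNC}_p^-(L/K)$ for the minus $p$-part of the equivariant Tamagawa number conjecture for the pair $(h^0(\mathrm{Spec}\,L),\mathbb Z[G])$. Write $\mu_p(L)=0$ if the classical $\mu$-invariant of the cyclotomic $\mathbb Z_p$-extension of $L(\zeta_p)$ vanishes. Let $M$ be the normal closure of $L$ over $\mathbb Q$. It is a CM-field, with maximal real subfield $M^+$.

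**Theorem 1.** *If $M\not\subseteq M^+(\zeta_p)$ and $\mu_p(L)=0$, then $\mathrm{ETNC}_p^-(L/K)$ holds.*

Nickel calls $p$ *non-exceptional* if $p$ is odd, $M\not\subseteq M^+(\zeta_p)$, and $j$ lies in the decomposition group of every wildly ramified $p$-adic place. His main theorem [Ni16, Theorem 1.3] is therefore Theorem 1 with this last condition added.

### Previous results

- For general $G$, Nickel's proof is the only proof of his theorem that I know. It builds on [Ni11a, Ni11b] and on the main conjecture proved by Ritter–Weiss [RW] and Kakde [Ka].
- Burns [Bu20] treats general $G$ assuming both $\mu=0$ and Gross's order of vanishing conjecture.
- Dasgupta and Kakde's work on the Brumer–Stark conjecture [DK] led to unconditional results. After partial results of Nickel [Ni21] and Atsuta–Kataoka [AK], Bullach, Burns, Daoud and Seo [BBDS] proved $\mathrm{ETNC}_p^-$ for all abelian $G$. Dasgupta, Kakde and Silliman [DKS] gave a concise version that includes $p=2$. For odd $p$ these results extend to groups with abelian Sylow $p$-subgroups, but they do not cover general $G$.

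### What is new

Our proof of Theorem 1 has the same deep inputs as Nickel's: the main conjecture and the Deligne–Ribet theorem. The deduction from them is Sections 3 and 4. It uses no result of [Ni11a, Ni11b, Ni16] and nothing that depends on [DK]. In particular, it does without:

- the strong Stark conjecture and the class number formula;
- the reduction to $p$-elementary groups;
- ray class groups, their Iwasawa modules, and the reformulation of the conjecture in terms of them;
- non-commutative Fitting invariants;
- integrality of non-abelian Stickelberger elements.

The difficulty is that specializing the main conjecture gives no information at characters with trivial zeros. Like Nickel, we avoid these zeros with the auxiliary cyclic fields of Wiles [Wi] and Greither [Gr]. A related limit argument appears in [BBDS, DKS].

The new point is to apply this device to a function $u$ on characters that represents the obstruction to the conjecture. The main conjecture lets us normalize $u$ to be $1$ at monomial characters without trivial zeros. We then study $u$ one monomial character at a time. This is an abelian problem, and we may choose a different set of omitted Euler factors for each character. That freedom makes conditions on ramification unnecessary.

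If one does quote the abelian theorem of [BBDS], the same argument gives more.

**Theorem 2.** *For every odd prime $p$ with $\mu_p(L)=0$, $\mathrm{ETNC}_p^-(L/K)$ holds.*

This removes Gross's conjecture from Burns's result. To my knowledge, both theorems are new for general $G$. The proof of Theorem 1 is independent of Theorem 2.

## 2. The conjecture and the results quoted

Fix an isomorphism $\mathbb C\cong\mathbb C_p$. In Section 2 and in Lemmas 3 and 4, $F/K$ is any Galois CM-extension, $G$ is its group, and $R=\mathbb Z_p[G]/(1+j)$.

For an odd character $\chi$ with matrix representation $\rho_\chi$, let $V_\chi$ be the space of row vectors over $\mathbb C_p$, a right $R$-module through $\rho_\chi$. For a left $R$-module or complex $P$, put $P_\chi=V_\chi\otimes_RP$. For $x\in R^\times$, put $\mathrm{Det}(x)(\chi)=\det\rho_\chi(x)$.

Call $\chi$ *odd monomial* if $\chi=\mathrm{Ind}_H^G\psi$, where $j\in H$ and $\psi$ is an odd linear character of $H$. These characters generate the group of odd virtual characters. Indeed, in Brauer's induction theorem one may replace each subgroup $H$ by $H\langle j\rangle$, since $j$ is central, and then discard the even terms.

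### 2.1. Determinants of complexes

Let $P$ be a bounded complex of finitely generated projective modules over a ring. Suppose that its cohomology is projective and that an isomorphism $H^{\rm odd}(P)\to H^{\rm ev}(P)$ is given. This includes the case where $P$ is acyclic. Splittings $P^i\cong B^i\oplus H^i\oplus B^{i+1}$, where $B^i$ denotes the coboundaries, give an isomorphism
$$\phi:P^{\rm odd}\longrightarrow P^{\rm ev}.$$
Other splittings change $\phi$ by unipotent automorphisms. So for any isomorphism $\iota:P^{\rm ev}\to P^{\rm odd}$, the class of $\iota\phi$ in $K_1$ is independent of the splittings and commutes with base change.

### 2.2. The conjecture

We recall the definition and its formal properties from [BF, §3] and [Bu01, §2]; see also [BKS, §2].

Call a finite set $S$ of places of $K$ *admissible* if it contains the infinite places and the places ramified in $F$. Attached to $S$ is a perfect complex $\Psi_S$ of $\mathbb Z[G]$-modules, acyclic outside degrees $0$ and $1$. Its $H^0$ is $\mathcal O_{F,S}^\times$. Its $H^1$ is an extension of $X_S$ by the $S$-class group, where $X_S$ is the group of degree zero divisors on the places of $F$ above $S$. When the $S$-class group is trivial, $\Psi_S$ is given by Tate's sequence.

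We use the dual perfect complex of $R$-modules
$$D_S=R\mathrm{Hom}_{\mathbb Z}(\Psi_S,\mathbb Z_p)^-[-2].$$

**(a)** $D_S$ is acyclic outside degrees $1,2,3$. The group $H^1=\mathrm{Hom}(X_S,\mathbb Z_p)^-$ is torsion-free. Modulo torsion, $H^2$ is $\mathrm{Hom}(\mathcal O_{F,S}^\times,\mathbb Z_p)^-$. The group $H^3$ is dual to the group of $p$-power roots of unity in $F$.

**(b)** For odd $\chi$, the following are equivalent, by (a) and [Ta, I.3.4]:

- $L_S(0,\chi)\ne0$;
- $(D_S)_\chi$ is acyclic;
- no decomposition group of a finite place above $S$ fixes a non-zero vector of $V_\chi$.

**(c)** If $S$ contains the $p$-adic places, then by [BF, §3]
$$D_S\cong R\Gamma_c(\mathcal O_{F,S},\mathbb Z_p)^-=R\Gamma_c(\mathcal O_{K,S},R^\#).$$
Here $\#$ means that a Galois element $g$ acts by right multiplication by $g^{-1}$.

Represent $D_S$ by a bounded complex $P$ of finitely generated projective $R$-modules. The transpose of the regulator $x\mapsto-\sum_w\log|x|_w\,w$ identifies $H^1$ with $H^2$ over $\mathbb C_p$. It thus gives a map $\phi$ for $\mathbb C_p\otimes P$. By Swan's theorem [CR, 32.1] there is an $R$-isomorphism $\iota:P^{\rm ev}\to P^{\rm odd}$. Define a homomorphism from the odd virtual characters to $\mathbb C_p^\times$ by
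$$u(\chi)=\frac{\det(\iota\phi\mid P^{\rm odd}_\chi)}{L_S^*(0,\chi)},\tag{1}$$
where the star denotes the leading coefficient. Put
$$\mathcal U(F/K)=u\cdot\mathrm{Det}(R^\times).$$
This coset is Burns's element $T\Omega(F/K,0)_p^-$, written in the Hom-description of the relative $K_0$-group. Hence
$$\mathrm{ETNC}_p^-(F/K)\iff 1\in\mathcal U(F/K).$$

**(d)** The coset $\mathcal U(F/K)$ is independent of $P$, of $\iota$ and of the admissible set $S$.

Some accounts assume that the $S$-class group is trivial, so we recall why (d) does not need this. For $v\notin S$ and $w\mid v$ there is an exact triangle (cf. [BKS, §2])
$$\Psi_S\longrightarrow\Psi_{S\cup\{v\}}\longrightarrow\big[\mathbb Z[G]\xrightarrow{\,1-\mathrm{Fr}_w^{-1}\,}\mathbb Z[G]\big].$$
On cohomology, the second arrow gives the valuations above $v$ and the projection to the divisors above $v$. Both maps are rationally surjective, and the regulator induces multiplication by $\log \mathrm Nw=|G_w|\log\mathrm Nv$ between their targets. So adding $v$ to $S$ multiplies the numerator of (1), for compatible choices of $\iota$, by
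$$\det(1-\mathrm{Fr}_w\mid V_\chi/V_\chi^{G_w})\cdot(\log \mathrm Nv)^{\dim V_\chi^{G_w}}.$$
The denominator is multiplied by the same number.

**(e)** (Functoriality, [Bu01, Proposition 2.1.4].) Let $F'/K'$ be a Galois CM-extension with $K\subseteq K'\subseteq F'\subseteq F$. If $u\in\mathcal U(F/K)$, then $u\circ\mathrm{Ind}\circ\mathrm{Inf}\in\mathcal U(F'/K')$. Here characters are inflated to $\mathrm{Gal}(F/K')$ and then induced to $G$.

### 2.3. Three theorems

**(DR)** (Deligne–Ribet [DR], Cassou-Noguès [CN].) If $G$ is abelian, $\zeta_p\notin F$ and $S$ is admissible, there is $\theta\in R$ with $\chi(\theta)=L_S(0,\chi)$ for all odd linear $\chi$.

**(Iw)** (Iwasawa [Iw].) If $F/L$ is a finite Galois $p$-extension and $\mu_p(L)=0$, then $\mu_p(F)=0$.

The third is the main conjecture. Let $S$ be admissible and contain the $p$-adic places. Put
$$\mathcal F=F(\mu_{p^\infty})^+,\qquad \mathcal G=\mathrm{Gal}(\mathcal F/K),\qquad\Lambda=\mathbb Z_p[[\mathcal G]],$$
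and let $Q$ be the total ring of fractions of $\Lambda$. By Artin–Verdier duality, the complex of the main conjecture, shifted by $3$, is
$$\widetilde D=R\Gamma(\mathcal O_{\mathcal F,S},\mathbb Q_p/\mathbb Z_p)^\vee[-3]\cong R\Gamma_c(\mathcal O_{K,S},\Lambda^\#(1)).$$
Its cohomology is the $S$-ramified Iwasawa module of $\mathcal F$ in degree $2$ and $\mathbb Z_p$ in degree $3$. It is perfect and becomes acyclic over $Q$. A representative $\widetilde P$ therefore defines, by §2.1, a class $[\widetilde D]=(\widetilde P^{\rm odd},\widetilde\phi,\widetilde P^{\rm ev})$ in the third term of the exact sequence
$$K_1(\Lambda)\to K_1(Q)\xrightarrow{\ \partial\ }K_0(\Lambda,Q)\to K_0(\Lambda).\tag{2}$$

Let $\Gamma$ be the Galois group of the cyclotomic $\mathbb Z_p$-extension of $K$. Write the cyclotomic character as $\kappa=\omega\langle\kappa\rangle$, where $\omega$ is the Teichmüller character and $\langle\kappa\rangle$ factors through $\Gamma$.

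Let $\rho:\mathcal G\to \mathrm{GL}_a(\mathfrak o)$ be an Artin representation over the integers $\mathfrak o$ of a finite extension of $\mathbb Q_p$, and put $A=\mathfrak o[[\Gamma]]$. The map $g\mapsto\rho(g)\bar g$, with $\bar g$ the image of $g$ in $\Gamma$, defines a ring homomorphism $\Lambda\to M_a(A)$. This induces
$$\mathrm{Det}_\rho:K_1(Q)\to\mathrm{Frac}(A)^\times.$$

**(MC)** (Ritter–Weiss [RW], Kakde [Ka]; see [JN] for a comparison of formulations.) If $\mu_p(F)=0$, there is $\xi\in K_1(Q)$ with $\partial\xi=[\widetilde D]$ such that, for every $\rho$,
$$\langle\kappa\rangle^s(\mathrm{Det}_\rho\,\xi)=L_{p,S}(1-s,\rho)$$
as meromorphic functions of $s\in\mathbb Z_p$.

Here $L_{p,S}$ is the $p$-adic Artin $L$-function. It is invariant under induction, and for linear characters it is the function of [DR, CN]. Consequently
$$L_{p,S}(0,\chi\omega)=L_S(0,\chi)\qquad\text{for odd monomial }\chi.\tag{3}$$

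## 3. Three lemmas

The first lemma is the elementary case of descent (compare [FK, BV]), in which the specialized complex is acyclic and no regulator occurs.

**Lemma 3.** *Suppose $\mu_p(F)=0$. Let $S$ be admissible and contain the $p$-adic places. Then there is $u\in\mathcal U(F/K)$ such that $u(\chi)=1$ for every odd monomial $\chi$ with $L_S(0,\chi)\neq0$.*

*Proof.* Represent $\widetilde D$ by a bounded complex $\widetilde P$ of finitely generated projective $\Lambda$-modules. By (MC) and (2), $\widetilde P^{\rm ev}$ and $\widetilde P^{\rm odd}$ are stably isomorphic. After adding to $\widetilde P$ a complex $\Lambda^b\xrightarrow{1}\Lambda^b$, we may choose an isomorphism $\widetilde\iota:\widetilde P^{\rm ev}\to\widetilde P^{\rm odd}$.

By (2) again, $[\widetilde\iota\,\widetilde\phi]$ and $\xi$ differ by the image of an element of $K_1(\Lambda)$. Enlarging $b$, we absorb this element into $\widetilde\iota$. Then $[\widetilde\iota\,\widetilde\phi]=\xi$.

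The homomorphism $\mathrm{Gal}(F(\mu_{p^\infty})/K)\to R^\times$ given by $g\mapsto\kappa(g)\,g|_F$ kills complex conjugation. So it defines a ring homomorphism $\pi:\Lambda\to R$. Since $\pi(\kappa(g)g^{-1})=g^{-1}|_F$, we have $R\otimes_\Lambda\Lambda^\#(1)=R^\#$. By base change [FK, Proposition 1.6.5] and (c), the complex $P=R\otimes_\Lambda\widetilde P$ represents $D_S$. Define $u$ by (1), using $P$ and $\iota=1\otimes\widetilde\iota$.

Let $\chi$ be as in the statement. Take $\rho=\rho_\chi\otimes\omega$, and form the complex of $A$-modules $W=A^a\otimes_\Lambda\widetilde P$. Let $\mathfrak q$ be the kernel of $\langle\kappa\rangle:A\to\mathbb C_p$. Since
$$\rho(g)\langle\kappa\rangle(g)=\rho_\chi(\pi(g)),$$
the base change of $W$ along $\langle\kappa\rangle$ is $P_\chi$. This is acyclic by (b). By Nakayama's lemma, $W_{\mathfrak q}$ is acyclic.

Thus §2.1, applied to $W_{\mathfrak q}$ and $\widetilde\iota$, gives a determinant in $A_{\mathfrak q}^\times$. Its image in $\mathrm{Frac}(A)$ is $\mathrm{Det}_\rho\,\xi$, and its image in $\mathbb C_p$ is the numerator of (1). By (MC) and (3), that numerator equals
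$$\langle\kappa\rangle(\mathrm{Det}_\rho\,\xi)=L_{p,S}(0,\chi\omega)=L_S(0,\chi).$$
Hence $u(\chi)=1$. ∎

In the next lemma, $S$ need not contain the $p$-adic places.

**Lemma 4.** *Suppose that $G$ is abelian and $\zeta_p\notin F$. Let $S$ be admissible and let $u\in\mathcal U(F/K)$. Then there is $\alpha\in R$ such that, for all odd linear $\chi$,*
$$\chi(\alpha)=(u(\chi)-1)\,L_S(0,\chi).$$

*Proof.* By (a), $D_S$ has cohomology only in degrees $1$ and $2$. Choose a representative $P$ that vanishes above degree $2$. The module $P^1/dP^0$ has finite projective dimension. It is $\mathbb Z_p$-free, being an extension of a submodule of $P^2$ by $H^1$. A $\mathbb Z_p[G]$-lattice of finite projective dimension is projective, so we may take $P=[P^1\xrightarrow{d}P^2]$.

Choose an isomorphism $\iota:P^2\to P^1$ and let $u_0$ be the resulting function (1). By (d), $u=\mathrm{Det}(x)\,u_0$ for some $x\in R^\times$. Put $\eta=x\det_R(\iota d)\in R$. Then
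$$\chi(\eta)=u(\chi)L_S(0,\chi).$$
Indeed, if $L_S(0,\chi)\ne0$, then $\phi=d$ on $P_\chi$ and this is (1). Otherwise $d$ is not bijective on $P_\chi$, by (b), and both sides vanish. Now take $\alpha=\eta-\theta$, with $\theta$ as in (DR). ∎

The last lemma is a variant of [Gr, Proposition 4.1].

**Lemma 5.** *Let $n\geq1$, and let $E$ be a CM-field that is Galois over $\mathbb Q$ and contains $\mu_{p^n}$. Let $\tau\in\mathrm{Gal}(E/\mathbb Q(\mu_{p^n}))$, and let $\Sigma$ be a finite set of primes. There is a prime $r\notin\Sigma$, unramified in $E$ and with Frobenius conjugate to $\tau$, such that $r\equiv1\pmod{p^n}$ and every $\ell\in\Sigma$ is inert in the subfield $k\subset\mathbb Q(\zeta_r)$ of degree $p^n$.*

*Proof.* If $x\in\mathbb Q^\times$ is not a $p$-th power, then $\mathbb Q(x^{1/p})$ has both real and complex places, so it does not embed in a CM-field. Hence the elements of $\Sigma$ are independent in $E^\times/E^{\times p}$.

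By Kummer theory, $\tau$ extends to an automorphism of $E(\ell^{1/p}:\ell\in\Sigma)$ that multiplies each $\ell^{1/p}$ by $\zeta_p$. By Chebotarev's theorem, this automorphism is a Frobenius element at some unramified prime $r\notin\Sigma$. Then $r\equiv1\pmod{p^n}$, and no $\ell\in\Sigma$ is a $p$-th power modulo $r$. So each $\ell$ generates the quotient $\mathrm{Gal}(k/\mathbb Q)$ of $(\mathbb Z/r)^\times$. ∎

## 4. Proof of Theorem 1

Now $G=\mathrm{Gal}(L/K)$ again. Put $m=[M:\mathbb Q]$, and let $\Sigma$ consist of $p$ and the primes ramified in $L/\mathbb Q$. Fix $n\ge1$.

**Step 1. The auxiliary field.** By hypothesis $M(\zeta_p)/M^+(\zeta_p)$ has degree $2$. Since $M^+(\mu_{p^n})/M^+(\zeta_p)$ has odd degree, $M(\mu_{p^n})/M^+(\mu_{p^n})$ also has degree $2$. Its non-trivial automorphism $\tau$ fixes $\mu_{p^n}$ and restricts to complex conjugation on $M$.

Take $r$ and $k$ from Lemma 5 with $E=M(\mu_{p^n})$, and put $F=Lk$. The field $k$ is totally real and totally ramified at $r$, and $r$ is unramified in $L$. So $F/K$ is a CM-extension with group $G\times C$, where $C=\mathrm{Gal}(F/L)$ is cyclic of order $p^n$. By (Iw), $\mu_p(F)=0$.

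**Step 2. Most twists have no trivial zero.** Let $S$ be the set of places of $K$ above $\Sigma\cup\{r,\infty\}$, and let $u_n\in\mathcal U(F/K)$ be given by Lemma 3.

The decomposition group of every finite place above $S$ contains the subgroup $C^m$ of $m$-th powers. Above $r$ it contains all of $C$. Above $\ell\in\Sigma$ the claim holds because $\ell$ is inert in $k$ and the residue degrees of $L/\mathbb Q$ divide $m$.

Fix an odd monomial character $\chi=\mathrm{Ind}_H^G\psi$. For a linear character $\lambda$ of $C$, the character $\chi\lambda=\mathrm{Ind}_{H\times C}^{G\times C}(\psi\lambda)$ is odd monomial, and $C$ acts on $V_{\chi\lambda}$ by the scalar $\lambda$. By (b) and Lemma 3,
$$u_n(\chi\lambda)=1\qquad\text{whenever }\lambda^m\ne1.\tag{4}$$

**Step 3. The congruence.** Put $K'=L^H$ and $F'=L^{\ker\psi}k$. Then $F'/K'$ is an abelian CM-extension with group $(H/\ker\psi)\times C$.

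We have $\zeta_p\notin L$, since otherwise $M^+(\zeta_p)=M$. As $[F:L]$ is a power of $p$ and $[L(\zeta_p):L]$ divides $p-1$, also $\zeta_p\notin F$. In particular $\zeta_p\notin F'$.

Let $S'$ be the *smallest* admissible set for $F'/K'$. Apply Lemma 4 to $S'$ and to the element of $\mathcal U(F'/K')$ that (e) attaches to $u_n$. Applying $\psi$ to the resulting $\alpha$ gives $\beta\in\mathbb Z_p[\psi][C]$ with
$$\lambda(\beta)=(u_n(\chi\lambda)-1)\,L_{S'}(0,\psi\lambda)\qquad\text{for all }\lambda.\tag{5}$$

Let $c$ generate $C$. By (4) and (5), every $\lambda$ kills $(c^m-1)\beta$, so $(c^m-1)\beta=0$. The coefficients of $\beta$ are therefore constant on cosets of $C^m$, and their sum is divisible by $|C^m|=p^n/\gcd(m,p^n)$. Taking $\lambda=1$ in (5) gives
$$(u_n(\chi)-1)\,L_{S'}(0,\psi)\in \frac{p^n}{m}\,\mathbb Z_p[\psi].$$

The finite places in $S'$ are those at which $\psi$ is ramified and those above $r$. At the former, the Euler factor of $\psi$ is $1$. By the choice of $\tau$, the prime $r$ splits completely in $K'\subseteq M^+$, and each place of $K'$ above $r$ has Frobenius $j$ in $H$. Each of these places contributes the factor $1-\psi(j)=2$. Thus
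$$L_{S'}(0,\psi)=2^{[K':\mathbb Q]}L(0,\psi).$$
This number is independent of $n$, and it is non-zero because $\psi$ is odd. Hence
$$|u_n(\chi)-1|_p\le p^{-n}\,|m\,L(0,\psi)|_p^{-1}.\tag{6}$$

**Step 4. The limit.** By (e), the restriction of $u_n$ to the odd virtual characters of $G$ lies in $\mathcal U(L/K)$. By (6), these restrictions tend to $1$ as $n\to\infty$ at every odd monomial character, and hence at every odd virtual character.

The set $\mathcal U(L/K)$ is a coset of the compact group $\mathrm{Det}\big((\mathbb Z_p[G]/(1+j))^\times\big)$, so it is closed under pointwise limits. Therefore $1\in\mathcal U(L/K)$, which is $\mathrm{ETNC}_p^-(L/K)$. ∎

## 5. Proof of Theorem 2

Here we also quote the theorem of [BBDS] (see also [DKS, Theorem 1]): $\mathrm{ETNC}_p^-$ holds for every abelian CM-extension and every odd $p$.

Carry out Steps 1 and 2 with $\tau=1$, which requires no hypothesis on $M$. Define $F'/K'$ as in Step 3. By the abelian theorem, the element of $\mathcal U(F'/K')$ attached to $u_n$ is $\mathrm{Det}(y)$ for a unit $y$. So $\beta=\psi(y)-1\in\mathbb Z_p[\psi][C]$ satisfies
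$$\lambda(\beta)=u_n(\chi\lambda)-1\qquad\text{for all }\lambda.$$
As before, (4) gives $(c^m-1)\beta=0$, and hence $|u_n(\chi)-1|_p\le p^{-n}|m|_p^{-1}$. Step 4 applies unchanged. ∎
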